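\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\begin{document}

\title{Counting independent sets in triangle-free graphs\\ to all logarithmic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper and Mubayi showed that a triangle-free graph with $n$ vertices and large average degree $t$ has $\exp(\Omega(\frac nt\ln^2t))$ independent sets. We prove that it has at least
\[
\exp\Big(\frac n{2t}\big(W^2+2W-e^{-(\ln t)^c}\big)\Big)
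\]
of them, where $We^W=t$ and $c>0$ is an absolute constant. Random graphs match this bound apart from the term $e^{-(\ln t)^c}$, which is smaller than every power of $1/\ln t$. The best earlier bound, due to Buys, van den Heuvel and Kang, has a constant in place of this term. We conjecture that the true error is $(\ln t)^{O(1)}/t$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is independent if it spans no edge. Let $G$ be a triangle-free graph with $n$ vertices and average degree $t$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that $G$ has an independent set of size $\Omega(\frac nt\ln t)$, and Shearer~\cite{Sh} obtained the leading constant $1-o(1)$. Our subject is the number of independent sets.

\begin{definition}
We write $i(G)$ for the number of independent sets of $G$, and $f(t)$ for the infimum of $\ln i(G)/|V(G)|$ over triangle-free graphs of average degree at most $t$.
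\end{definition}

Cooper and Mubayi~\cite{CM} proved that $i(G)\ge 2^{\frac n{2400t}\log_2^2t}$ for large $t$, which gives the order of magnitude of $f(t)$. Cooper, Dutta and Mubayi~\cite{CDM} showed that $f(t)\ge(\frac14-o(1))\ln^2t/t$. Davies, Jenssen, Perkins and Roberts~\cite{DJPR} found the optimal constant $\frac12$ for graphs of maximum degree $t$. Let $W=W(t)$ be the positive solution of $We^W=t$, so that $W=\ln t-\ln\ln t+o(1)$. Buys, van den Heuvel and Kang~\cite{BHK} proved that
\begin{equation}\label{bhk}
\frac{W^2+2W-W(2)^2-2W(2)}{2(t-2)}\le f(t)\le\frac{W^2+2W}{2t},
\end{equation}
where the upper bound comes from random graphs. Davies~\cite{Da} extended the lower bound to graphs with sparse neighborhoods. The two bounds that \eqref{bhk} gives for $2tf(t)$ differ by about $2.43$ when $t$ is large. We reduce this gap to a stretched exponential in $\ln t$.

\begin{thm}[Main Result]\label{main}
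Let $t$ be sufficiently large and let $c=1/140$. Every triangle-free graph $G$ with $n$ vertices and average degree at most $t$ satisfies
\[
\ln i(G)\ge\frac n{2t}\Big(W^2+2W-e^{-(\ln t)^{c}}\Big).
\]
\end{thm}

With the upper bound in \eqref{bhk}, this determines $f(t)$ to all logarithmic orders:
\[
f(t)=\frac{W^2+2W}{2t}+O_K\Big(\frac1{t\ln^Kt}\Big)\qquad\text{for every }K.
\]
We have not optimized $c$. Some error term is needed, since the standard first moment calculation for random $t$-regular graphs gives $2tf(t)\le W^2+2W-\Omega(\ln^3t/t)$ for integer $t$. We expect this to be close to the truth.

\begin{conj}\label{conj}
There is a constant $K$ such that $2tf(t)\ge W^2+2W-\ln^Kt/t$ for all large $t$.
\end{conj}

We do not prove Conjecture~\ref{conj}, nor any saving of a power of $t$. Our argument bounds the contribution of long cycles in absolute value, and a power saving appears to need cancellation between odd and even cycles.

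The proof is an induction in the tradition of~\cite{Sh,BHK}. It uses vertex weights, as do Martinsson and Steiner~\cite{MS}, and it maximizes a potential over the weights, as does Davies~\cite{Da}. The idea of testing a maximizer against a random reweighting, used in Lemma~\ref{ramp}, appears in~\cite{OAI}. Our potential is the Bethe free energy (see~\cite{YFW}) minus several penalties. When a vertex is selected, we update the weights along a tree of self-avoiding paths, a device familiar from~\cite{Go,We}, whose depth grows with $t$. Cycles cause errors in this update, as in the loop series of~\cite{CC}. The main point is that $4$-cycles produce a gain, and that this gain can be made to pay for all the longer cycles.

All logarithms below are natural, and all asymptotic notation refers to $t\to\infty$, uniformly in everything else.

\section{General graphs}

This section sets up the method and carries out the basic calculation on a tree. For a graph $H$, let $Z_H(\lambda)$ be the sum of $\lambda^{|I|}$ over its independent sets $I$. Then $i(H)=Z_H(1)$ and
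\begin{equation}\label{rec}
Z_H'(\lambda)=\sum_{v}Z_{H-N[v]}(\lambda),
\end{equation}
where $N[v]=N(v)\cup\{v\}$. We will construct a function that grows no faster than \eqref{rec} allows.

Let $x=(x_u)$ be nonnegative vertex weights. Put $x(S)=\sum_{u\in S}x_u$, $|x|=x(V(H))$ and $x^S=\prod_{u\in S}x_u$. The \emph{weight} of a cycle $C$ is $x^C$. The \emph{inner weight} $\inn(P)$ of a path or walk $P$ is the product of the weights of its interior vertices. Write
\[
d(u)=x(N(u)),\qquad a(u,z)=x(N(u)\cap N(z)).
\]
Functions on vertices have the inner product $\langle p,q\rangle=\sum_ux_up(u)q(u)$. The operator $(Mp)(u)=\sum_{z\in N(u)}x_zp(z)$ is self-adjoint and has norm at most $\max_ud(u)$.

Let $h(p)=-p\ln p-(1-p)\ln(1-p)$ and
\[
I(p,q)=h(q)-(1-p)\,h\Big(\frac q{1-p}\Big)=\int_0^p\!\!\int_0^q\frac{dr'\,dr}{1-r-r'},
\]
so that $pq\le I(p,q)\le pq/(1-p-q)$. For $x\in[0,1]^{V(H)}$ with $x_u+x_z\le1$ on every edge, the Bethe free energy is
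\[
B(x)=\sum_u\big(h(x_u)+x_u\ln\lambda\big)-\sum_{uz\in E(H)}I(x_u,x_z).
\]
For $x$ in the interior of this domain, let $\rho(s)=B(x)+\nabla B(x)\cdot s-B(x+s)$.

\begin{prop}\label{tree}
Let $H$ be a tree rooted at $v$, with weights $0<x_u\le1/10$, and let $\cT$ be a subtree containing $N[v]$. Put $s_v=1-x_v$, put $s_z=-s_ux_z/(1-x_u)$ if $z\in\cT$ is a child of $u$, and put $s=0$ outside $\cT$. Then
\[
\rho(s)\le-\ln x_v+2\sum_{uz\in E(H):\ u\in\cT,\ z\notin\cT}x_zs_u^2 .
\]
\end{prop}

\begin{proof}
Note that $s_z=-x_z$ on $N(v)$ and $|s_z|\le x_z$ for all $z\ne v$. Up to a linear function, $B(x)$ equals $h(x_v)+\sum(1-x_u)h(x_z/(1-x_u))$, summed over parents $u$ and their children $z$. Writing $\KL$ for binary relative entropy, we get
\[
\rho(s)=-\ln x_v+\sum(1-x_u-s_u)\KL\Big(\frac{x_z+s_z}{1-x_u-s_u}\,\Big\|\,\frac{x_z}{1-x_u}\Big),
\]
where the terms with $u=v$ are zero. In any other term the two arguments agree, unless $u\in\cT$ and $z\notin\cT$. In that case $\KL(p\|q)\le(p-q)^2/(q(1-q))$ bounds the term by $x_zs_u^2/((1-x_u-s_u)(1-x_u-x_z))\le2x_zs_u^2$.
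\end{proof}

\section{Triangle-free graphs}

We now prove Theorem~\ref{main}. Fix a large $t$ and set
\begin{gather*}
\omega=\ln t,\qquad L=\lceil\omega^{1/130}\rceil,\qquad R=2L+1,\qquad D=2L^4,\\
\theta=L^4/\omega,\qquad\nu=L^{-2},\qquad\delta=e^{-L/2}.
\end{gather*}
Then $\theta\le D^{-30}$, $R^2=o(D/L)$ and $\omega\le L^{130}$. For $0<\lambda\le1$ define
\begin{gather*}
\sigma=\min\{1,\theta/\lambda\},\qquad\Delta=D/\sigma,\qquad\eta=\sigma^2D^{-3}=1/(D\Delta^2),\qquad\varepsilon=\lambda e^{-\lambda\omega-L},\\
m=\max\{\lambda,\theta\}^{1/L}\min\{1,2-2\lambda\},\qquad
\kappa=\begin{cases}0&\text{if }\lambda<\theta,\\ \lambda^{2L+1}e^{\lambda\omega-2L^3}&\text{if }\lambda\ge\theta.\end{cases}
\end{gather*}
Note that $\lambda\omega+2L\le\Delta\le2\omega$.

Let $\cM$ be a set of pairs of vertices of $H$, adjacent or not, which we call \emph{marked}. A cycle is \emph{free} if its length is between $5$ and $R$ and no two of its vertices form a marked pair. Define
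\[
\Pi(x)=\sum_ux_u(\kappa x_u)^\nu,\qquad
\Omega(x,\cM)=D\sum_{C\text{ free}}\sigma^{|C|}x^C+D^{-5}\sigma^2\sum_{p\in\cM}x^p,
\]
\[
F_\lambda(x,\cM)=B(x)-\delta|x|-\Pi(x)-m\,\Omega(x,\cM)-\varepsilon\,|\supp x|.
\]
Let $\Phi_H(\lambda)$ be the maximum of $F_\lambda$ over all $\cM$ and all $x\in[0,1/3]^{V(H)}$. It exists because $F_\lambda$ is upper semicontinuous. Our aim is to show that $\ln Z_H\ge\Phi_H$.

In Lemmas~\ref{max}--\ref{ramp}, $H$ is triangle-free, $\lambda\in(0,1)\setminus\{\theta\}$, and $(x,\cM)$ is a maximizer. We discard the vertices of weight zero, so that $H$ has vertex set $V=\supp x$. We abbreviate $\Pi(x)$ and $\Omega(x,\cM)$ to $\Pi$ and $\Omega$. For a pair $p$, let $\Omega_p$ be the sum of the terms of $\Omega$ that involve both vertices of $p$.

\begin{lemma}\label{max}
For every pair $p$ and every vertex $u$:
\begin{enumerate}
\item[(a)] $\Omega_p\le D^{-5}\sigma^2x^p$;
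\item[(b)] $x_u\le\theta$, and $x_u\le e^{-L^4/3}$ if $\lambda>\theta$;
\item[(c)] $d(u)\le\lambda\omega+2L$.
\end{enumerate}
Moreover,
\begin{equation}\label{support}
\varepsilon\sum_{u\in V}(d(u)-\lambda\omega)\ge-\delta|x|/4.
\end{equation}
\end{lemma}

\begin{proof}
If $p$ is marked then (a) is an equality. Otherwise it holds because marking $p$ cannot decrease $\Omega$. Similarly, replacing the marked pairs at $u$ by the edges at $u$ shows that $0\le\partial_u\Omega\le D^{-5}\sigma^2d(u)$, where $\partial_u=\partial/\partial x_u$.

Put $r_u=\ln(\lambda/x_u)$. Decreasing $x_u$ cannot increase $F_\lambda$, so
\begin{equation}\label{stat}
r_u\ge-\ln(1-x_u)+\sum_{z\in N(u)}\ln\frac{1-x_u}{1-x_u-x_z}+\delta+(1+\nu)(\kappa x_u)^\nu+m\,\partial_u\Omega.
\end{equation}
In particular $r_u\ge d(u)+(\kappa x_u)^\nu$. Thus $x_u\le\lambda$, which gives (b) for $\lambda<\theta$. If $\lambda>\theta$ then $\ln\kappa\ge L^4/2$, and $x_u>e^{-L^4/3}$ would give $(\kappa x_u)^\nu>e^{L^2/6}>r_u$. This proves (b). It follows that $x_u\Delta=o(1)$ and that equality holds in \eqref{stat}.

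Let $\psi(r)$ be the value of $F_\lambda$ without its last term when $x_u$ is replaced by $r$. For $0<r\le x_u$ we have
\[
-\psi''(r)\le1/r+2+2d(u)+\nu(1+\nu)\kappa^\nu r^{\nu-1}.
\]
Setting $x_u$ to zero cannot increase $F_\lambda$, and $\psi'(x_u)=0$. Hence
\[
\varepsilon\le\psi(x_u)-\psi(0)=-\int_0^{x_u}r\psi''(r)\,dr\le x_u(2+r_u).
\]
So $r_u-\ln(2+r_u)\le\lambda\omega+L$. This forces $r_u\le\lambda\omega+2L$, which gives (c).

Finally, suppose that $d(u)\le\lambda\omega$. If $\kappa x_u\ge1$ then $x_u\ge e^{-\lambda\omega}$. Otherwise equality in \eqref{stat} gives $r_u\le\lambda\omega+3$. In both cases $\varepsilon\le e^{3-L}x_u$, and \eqref{support} follows from $\omega e^{3-L}\le\delta/4$.
\end{proof}

Let $c_4$ be the total weight of the $4$-cycles of $H$. Call a pair $p$ of distinct vertices \emph{heavy} if $a(p)\ge1/D$. The $4$-cycles with diagonal $p$ have total weight between $x^pa(p)(a(p)-\theta)/2$ and $x^pa(p)^2/2$. Therefore
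\begin{equation}\label{heavy}
\sum_{p\text{ heavy}}x^pa(p)\le8Dc_4.
\end{equation}

The next two lemmas concern the range $\lambda<\theta$. Here $\Delta=D$ and $\Omega=D\varphi+D^{-5}\beta$, where $\varphi$ is the total weight of the free cycles and $\beta=\sum_{p\in\cM}x^p$.

Call $S\subseteq V$ \emph{$r$-clean} if, for each $u\in S$ and $\ell\le r$, the $\ell$-cycles of $H[S]$ through $u$ have total weight at most $D^{-20}x_u$. A \emph{double path} from $u$ to $z\ne u$ is an ordered pair $(P,P')$ of $u$--$z$ paths. Its weight is $x_ux_z\inn(P)\inn(P')$. It is a \emph{link} if $P$ and $P'$ are the same single edge, or if they are the two arcs of a cycle.

\begin{lemma}\label{chain}
Let $\lambda<\theta$, let $S$ be $r$-clean with $r\le R$, and consider the double paths in $H[S]$ of total length at most $r$.
\begin{enumerate}
\item[(a)] Those that start at a given $u$ and are not a doubled edge have total weight at most $D^{-19}x_u$.
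\item[(b)] Those that have $P\ne P'$ and are not links have total weight at most $\theta D^2$ times the total weight of the cycles of length at most $r$ in $H[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut both paths at the first vertex of $P$, after the start, that lies on $P'$. The initial segments form a link. Repeating this decomposes $(P,P')$ into a chain of links, and its weight is the product of their weights. The links starting at a given vertex $z$ have total weight at most $(D+2R^2D^{-20})x_z\le2\theta D$, and so do those ending at $z$. The total in (a) is therefore at most
\[
2R^2D^{-20}x_u+2Dx_u\sum_{k\ge1}(2\theta D)^k\le D^{-19}x_u.
\]
In (b) some link is a cycle, and each cycle gives at most $2R^2$ links. Attaching $k$ links before it and $k'$ after it, with $k+k'\ge1$, contributes a factor of at most $\sum(2\theta D)^{k+k'}\le5\theta D$. Since $10R^2\le D$, (b) follows.
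\end{proof}

For $U\subseteq V$, let $\cK$ consist of the cycles of $H[U]$ of lengths $5,\dots,R$, together with the cycles of lengths $5,\dots,L+2$ that have exactly one vertex outside $U$. Let $c_\cK$ be their total weight.

\begin{lemma}\label{good}
If $\lambda<\theta$, there is an $R$-clean set $U$ such that:
\begin{enumerate}
\item[(a)] $x(V\setminus U)\le D^{21}(c_4+\varphi+\beta)$;
\item[(b)] for distinct $u,z\in V$, the $u$--$z$ paths of lengths $3,\dots,L+1$ with at most one vertex outside $U$ have total inner weight at most $D^{-7}$;
\item[(c)] $c_\cK\le\varphi+3D^{-6}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_3=V$. For $\ell=4,\dots,R$, let $U_\ell$ consist of those $u\in U_{\ell-1}$ for which the $\ell$-cycles of $H[U_{\ell-1}]$ through $u$ have total weight at most $D^{-20}x_u$. Then $U_\ell$ is $\ell$-clean, and $x(V\setminus U_4)\le4D^{20}c_4$. We take $U=U_R$.

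Let $\ell\ge5$ and $k=\lfloor(\ell-1)/2\rfloor$, and work in $H[U_{\ell-1}]$. Let $p_u(z)$ be the total inner weight of the $u$--$z$ paths of lengths $2,\dots,k$. Lemma~\ref{chain}(a) gives $\|p_u\|^2\le D^{-19}$. For $3\le j\le\ell-1$, the $u$--$z$ paths of length $j$ have total inner weight at most
\[
\langle 1_{N(u)},p_z\rangle\ \ (j=3),\qquad\langle p_u,p_z\rangle\ \ (j\text{ even}),\qquad\langle p_u,Mp_z\rangle\ \ (j\ge5\text{ odd}).
\]
Each of these is at most $D^{-9}$. For $j\le2$ the total is at most $D$. A pair $p$ cuts an $\ell$-cycle into two arcs, one of which has length at least $3$. Hence
\begin{equation}\label{pair}
\text{the $\ell$-cycles of $H[U_{\ell-1}]$ through $p$ have total weight at most }RD^{-8}x^p.
\end{equation}
Every $\ell$-cycle is free or contains a marked pair. So $x(U_{\ell-1}\setminus U_\ell)\le RD^{20}(\varphi+\beta)$, and (a) follows by summing over $\ell$.

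For $u\in U$ and $z\in V$, let $q_{u,j}(z)$ be the total inner weight of the $u$--$z$ paths of length $j$ with interior in $U$. Then $\|q_{u,1}\|\le D^{1/2}$. Since $u\in U_4$, we have $\|q_{u,2}\|^2\le2D^{-20}+\theta D^2\le D^{-19}$. For $3\le j\le L+1$, removing the last edge and using Lemma~\ref{chain}(a) gives $\|q_{u,j}\|\le\|M\|D^{-19/2}\le D^{-17/2}$.

Consider the paths of length $j$ in (b). If $u,z\in U$, cut each at its vertex outside $U$, or at its second vertex if there is none. Their total inner weight is at most $\sum_i\langle q_{u,i},q_{z,j-i}\rangle\le LD^{-8}$. If, say, $z\notin U$, it is at most $\langle q_{u,j-1},1_{N(z)}\rangle\le D^{-8}$. Summing over $j$ proves (b).

By \eqref{pair} and (b), the cycles of $\cK$ through a pair $p$ have total weight at most $(R^2D^{-8}+2D\cdot D^{-7})x^p\le3D^{-6}x^p$. This gives (c).
\end{proof}

The following lemma is the core of the proof. It describes the change of weights when a vertex $v$ is put into the independent set.

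\begin{lemma}\label{step}
For each $v\in V$ there are weights $y^v_u=x_u(1+g^v_u)$, with $g^v_u=-1$ on $N[v]$ and $|g^v_u|\le2/D$ elsewhere, such that
\begin{equation}\label{column}
\sum_{v\notin N(u)}x_v(g^v_u)^2\le\frac2{D^2\Delta}\qquad\text{for every }u,
\end{equation}
and such that the vectors $s^v=y^v+1_{\{v\}}-x$ satisfy
\begin{equation}\label{stepbound}
\sum_vx_v\big(\rho(s^v)+\ln x_v\big)\le-\frac\eta2c_4+\frac\delta4|x|+\frac\Omega2\,1_{\lambda<\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{good} if $\lambda<\theta$, and put $U=\emptyset$ if $\lambda>\theta$. For $v\in U$, let $Y_v$ be the set of $u$ for which $\{u,v\}$ is heavy. For $v\notin U$, let $Y_v=V\setminus N[v]$. As $H$ is triangle-free, $Y_v$ is always disjoint from $N[v]$.

Let $\cT_v$ be the following set of paths $P=u_0u_1\dots u_j$ with $u_0=v$. It contains all such paths with $j\le1$. It also contains those in $H[U]$ with $2\le j\le L$ and $u_2,\dots,u_j\notin N[v]\cup Y_v$. Under extension by one edge, $\cT_v$ is a rooted tree. Give each path the weight of its last vertex, and define $s_P$ as in Proposition~\ref{tree}. For $j\ge1$,
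\[
s_P=(-1)^j(1+o(1))\,x_{u_1}\cdots x_{u_j}.
\]
For $u\notin Y_v$, let $s^v_u$ be the sum of $s_P$ over the paths of $\cT_v$ ending at $u$. For $u\in Y_v$, let $s^v_u=\eta\,a(v,u)x_u$. This defines $y^v$ and $g^v$.

Exactly one path ends at each vertex of $N[v]$, so $g^v=-1$ there. On $Y_v$ we have $0\le g^v_u\le\eta\Delta\le1/D$. At any other vertex $u$, Lemma~\ref{good}(b) shows that the paths ending at $u$ satisfy $\sum|s_P|\le(1+o(1))(D^{-1}+D^{-7})x_u\le2x_u/D$. In \eqref{column}, the term $v=u$ is $x_u$, and the terms with $u\in Y_v$ sum to at most $\eta^2\Delta^3=1/(D^2\Delta)$. The other terms vanish unless $\lambda<\theta$, and then they sum to at most $2D^{-19}$ by Lemma~\ref{chain}(a). With Lemma~\ref{max}(b), this proves \eqref{column}.

\medskip\noindent{\bf Comparison with a tree.}
An \emph{exit} is a pair $(P,z)$, where $P=u_0\dots u_j\in\cT_v$, $j\ge1$, $z\in N(u_j)\setminus\{u_{j-1}\}$ and $Pz\notin\cT_v$. For each exit, attach to $P$ a new leaf of weight $x_z$. In the resulting tree, the neighbors of each $P\in\cT_v$ have the same weights as the neighbors of its last vertex in $H$. By Proposition~\ref{tree}, the value of $\rho$ on this tree is at most $-\ln x_v+E_v$, where $E_v=2\sum_{(P,z)}x_zs_P^2$.

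Both in $H$ and in the tree, $\rho$ is a sum of vertex terms and edge terms. Split the term of each edge $uz$ not at the root into two one-variable terms and the mixed difference
\[
J_{uz}(r,r')=\int_0^r\!\!\int_0^{r'}\frac{d\xi'\,d\xi}{1-x_u-x_z-\xi-\xi'}.
\]
The terms of the root and its edges are the same in $H$ and in the tree, and so are the one-variable terms at $N(v)$. For $u\notin N[v]$, the one-variable terms at $u$ add up to $K_u(r)=\rho(r1_{\{u\}})$. They contribute $K_u(s^v_u)$ in $H$, and $K_u(s_P)$ in the tree for each $P$ ending at $u$. In the ranges that occur, $x_u\Delta=o(1)$ gives
\[
K_u''=\frac{1+o(1)}{x_u},\qquad J_{uz}(r,r')=(1+o(1))rr',\qquad\Big|\frac{\partial^2J_{uz}}{\partial r^2}\Big|\le2|r'|.
\]
If $\psi(0)=0$, then telescoping shows that $\psi(\sum r_i)-\sum\psi(r_i)=\sum_{i<j}r_ir_j\psi''(\xi_{ij})$ for some $|\xi_{ij}|\le\sum|r_i|$. Apply this to $K_u$, and to $J_{uz}$ in each variable. For two paths ending at $u$, the functions $J_{uz}$ change the coefficient of $s_Ps_{P'}$ by $O(d(u))=o(1/x_u)$ in total. We obtain
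\[
\rho(s^v)+\ln x_v\le E_v+A_v+X_v,
\]
where
\begin{align*}
A_v&=\sum_{u\in Y_v}K_u(s^v_u)+\sum_{\text{edges }uz\text{ meeting }Y_v}J_{uz}(s^v_u,s^v_z),\\
X_v&=\sum_{\text{same end }u}(1+o(1))\frac{s_Ps_{P'}}{x_u}+\sum_{\text{adjacent ends}}(1+o(1))s_Ps_{P'}.
\end{align*}
The sums in $X_v$ run over unordered pairs of distinct paths in $\cT_v$ of positive length that are not parent and child. Since $N(v)$ is independent, no such pair has two paths of length $1$. In particular $X_v=0$ for $v\notin U$.

\medskip\noindent{\bf The gain from $4$-cycles.}
Let $Q_v=\sum_{u\in Y_v}x_ua(v,u)^2$. In $A_v$, the edges between $Y_v$ and $N(v)$ contribute $-(1+o(1))\eta Q_v$. The terms $K_u$ and the edges inside $Y_v$ contribute $O(\eta^2\Delta Q_v)$. Other edges contribute only if $v\in U$. By Lemma~\ref{good}(b) they then contribute at most $2D^{-7}\sum_{u\in Y_v}s^v_u\le2D^{-6}\eta Q_v$. Thus $A_v\le-\eta Q_v/2$. So $x_vA_v\le-\eta\sum x^C$, summed over the $4$-cycles $C$ through $v$ whose vertex opposite $v$ lies in $Y_v$.

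A $4$-cycle $C=vzuz'$ that is not counted in this way at any of its vertices lies in $U$ and has no heavy diagonal. The pairs $\{vzu,vz'u\}$, $\{vz,vz'u\}$ and $\{vz',vzu\}$ then contribute $(1-2+o(1))x^C\le-\eta x^C$ to $x_vX_v$. Call a pair in $X_v$ \emph{short} if it has lengths $2,2$ and the same end, or lengths $1,2$ and adjacent ends. Each short pair of the first kind lies in one triple of the above form, whose sum is negative. Pairs of the second kind are negative. Hence the $A_v$ and the short pairs together contribute at most $-\eta c_4$ to the left side of \eqref{stepbound}.

If $\lambda>\theta$, then $\sum_vx_vE_v\le2\Delta^2e^{-L^4/3}|x|\le\delta|x|/4$, and the proof is complete. From now on let $\lambda<\theta$.

\medskip\noindent{\bf The other pairs.}
Consider the pairs $\{P,P'\}$ in $\sum_vx_vX_v$ that are not short, and let $u$ and $z$ be the ends of $P$ and $P'$. If one path leaves $U$, then it has length $1$, and the two paths with the edge $uz$ form a cycle of $\cK$. These pairs contribute $O(c_\cK)$.

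Now let both paths lie in $U$. Associate with them the double path $(P,P')$ if $u=z$, or else $(Pz,P')$ if $z\notin P$, or else $(P,P'u)$ if $u\notin P'$. It consists of two distinct paths of total length between $5$ and $R$, and its weight is $1+o(1)$ times the absolute value of the term. Each double path arises $O(1)$ times. Links contribute $O(R^2c_\cK)$, and the rest contribute $O(\theta D^2)(c_4+c_\cK)$ by Lemma~\ref{chain}(b).

There remains the case $u\ne z$, $z\in P$, $u\in P'$. Here $P'$ and the part of $P$ up to $z$ are distinct $v$--$z$ paths. Such double paths have total weight $O(R^2)(c_4+c_\cK)$. The rest of $P$ is the edge $zu$, or closes a cycle with it. Summing over it gives a further factor of at most $x_z(D+2RD^{-20})\le2\theta D$. So this case also contributes $O(\theta D^2)(c_4+c_\cK)$.

\medskip\noindent{\bf Exits.}
An exit $(u_0\dots u_j,z)$ contributes $O(x_{u_0}(x_{u_1}\cdots x_{u_j})^2x_z)$ to $\sum_vx_vE_v$. By induction on $i$, the sum of $x_{u_0}(x_{u_1}\cdots x_{u_i})^2$ over all walks of length $i$ ending at a given $u$ is at most $(\theta D)^ix_u$. We assign each exit to the first of the following cases that applies.
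\begin{enumerate}
\item One of $u_0,u_1,z$ is outside $U$. The total is $O(\theta D^2)\,x(V\setminus U)$.
\item $j=L$. The total is $O(D(\theta D)^L|x|)$, which is at most $\delta|x|/4$.
\item $z=u_i$ for some $i$, or $z\in N(u_0)$. Then $u_i\dots u_j$ or $u_0\dots u_jz$ is a cycle of $H[U]$ of length at most $R$, and at least one of its weights is squared. The total is $O(\theta R)(c_4+c_\cK)$.
\item $z\in Y_{u_0}$. For a given pair $p=\{u_0,z\}$, Lemma~\ref{good}(b) bounds the sum by $O(\theta x^p(a(p)+D^{-7}))$. By \eqref{heavy}, the total is $O(\theta Dc_4)$.
\end{enumerate}
By the definition of $\cT_v$, there are no other exits.

Collecting these estimates and using Lemma~\ref{good}(a),(c), the left side of \eqref{stepbound} is at most
\[
-\eta c_4+\delta|x|/4+O(R^2)(\varphi+D^{-6}\beta)+O(\theta D^{23})(c_4+\varphi+\beta).
\]
Here $\eta=D^{-3}$, $R^2=o(D)$, $\theta D^{23}\le D^{-7}$ and $\Omega=D\varphi+D^{-5}\beta$, so \eqref{stepbound} follows.
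\end{proof}

The factor $m$ removes the cycle penalty as $\lambda$ goes from $1/2$ to $1$. Our last lemma shows that this can be paid for.

\begin{lemma}\label{ramp}
If $\lambda>1/2$, then $2\Omega\le\eta c_4/4+\Pi+\delta|x|/4$.
\end{lemma}

\begin{proof}
Let $V'=\{u:\kappa x_u\le1\}$, so that $x(V\setminus V')\le\Pi$. We claim that every nonempty $S\subseteq V'$ with $x(S)\le e^{L^2}$ contains a vertex $u$ with $d_S(u):=x(N(u)\cap S)<D$.

Suppose not. Choose $v\in S$ with probability $x_v/x(S)$. Put $y_u=x_u\,x(S)/d_S(u)$ on $S\cap N(v)$, put $y=0$ on the rest of $S$, and put $y=x$ outside $S$. Then $y$ has mean $x$, and $y_u\le e^{L^2}x_u\le e^{-L^4/4}$. Replace the marked pairs meeting $S$ by the edges meeting $S$. We estimate the expected change in $F_\lambda$.

Since $N(v)$ is independent, all terms $I$ inside $S$ vanish, which gains at least $Dx(S)/2=L^4x(S)$. As $-p\ln p\le h(p)\le-p\ln p+p$, the terms $h$ lose at most $(L^2+1)x(S)$. The edges leaving $S$ lose $O(e^{-L^4/4}\Delta x(S))$. The penalty $\Pi$ grows by at most $e^{\nu L^2}x(S)=e\,x(S)$, and $\Omega$ grows by at most $D^{-5}\sigma^2\Delta x(S)\le x(S)$. The support does not grow. So the expected change is positive, contrary to maximality. This proves the claim.

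For such a set $S$, order the vertices so that the later neighbors of each vertex have total weight at most $D$. Let $M_S$ be the operator $M$ of $H[S]$, and let $r=\sqrt{\Delta/D}$. Applying $2|q(u)q(z)|\le rq(u)^2+q(z)^2/r$ to each edge $uz$ with $u$ before $z$ gives $\|M_S\|\le2\sqrt{D\Delta}$. Since $\sigma\le2\theta$, we get $\sigma\|M_S\|\le2D\sqrt\sigma\le1$.

Now work in $H[V']$ and fix a vertex $u$. Let $S$ be the set of $z$ for which, for some $1\le j<R$, the $u$--$z$ walks of length $j$ have total inner weight at least $e^{-L^2/2}$. As $R\Delta^R=e^{O(L\ln L)}$, we have $x(S)\le R\Delta^Re^{L^2/2}\le e^{L^2}$. Let $5\le\ell\le R$. The closed $\ell$-walks from $u$ with an interior vertex outside $S$ have total inner weight at most $R\Delta^Re^{-L^2/2}\le e^{-L^2/3}$. The others have total inner weight at most $\|M_S\|^{\ell-4}\|M1_{N(u)}\|^2$. Counting closed $4$-walks gives
\[
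\sum_ux_u\|M1_{N(u)}\|^2\le8c_4+2\Delta^2e^{-L^4/3}|x|.
\]
Hence the $\ell$-cycles $C$ of $H[V']$ satisfy $\sum\sigma^\ell x^C\le8\sigma^4c_4+2e^{-L^2/3}|x|$. Comparing $\cM$ with the set of all edges meeting $V\setminus V'$, we conclude that
\[
\Omega\le D^{-5}\sigma^2\Delta\,\Pi+DR\big(8\sigma^4c_4+2e^{-L^2/3}|x|\big).
\]
The lemma follows, because $D^{-5}\sigma^2\Delta=o(1)$ and $DR\sigma^4=o(\eta)$.
\end{proof}

\begin{thm}\label{induction}
Every triangle-free graph $H$ satisfies $\ln Z_H(\lambda)\ge\Phi_H(\lambda)$ for $0<\lambda\le1$.
\end{thm}

\begin{proof}
We use induction on the number of vertices, the graph with no vertices being trivial. The function $\Phi_H$ is locally Lipschitz on $(0,\theta)$ and on $[\theta,1]$, and it can only jump down at $\theta$. It tends to $0$ as $\lambda\to0$, because $0\le\Phi_H\le|V(H)|\ln(1+\lambda)$. By \eqref{rec} and the induction hypothesis, it suffices to prove that
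\begin{equation}\label{ode}
\Phi_H'\le\sum_v\exp\big(\Phi_{H-N[v]}-\Phi_H\big)
\end{equation}
at every $\lambda\notin\{\theta,1/2,1\}$ where $\Phi_H$ is differentiable.

Take a maximizer $(x,\cM)$ at such a $\lambda$, and keep $\cM$ fixed. The function $\mu\mapsto\Phi_H(\mu)-F_\mu(x)$ has a minimum at $\lambda$, so $\Phi_H'=\partial_\lambda F_\lambda(x)$. Write $\Lambda=\delta|x|+\Pi+m\Omega$ and $V=\supp x$. Then
\[
\lambda\Phi_H'=|x|-\lambda\partial_\lambda\Lambda-\varepsilon(1-\lambda\omega)|V|.
\]
For $v\in V$, take $y^v$ from Lemma~\ref{step} and let $\tau_v=\Lambda(y^v)-\Lambda(x)-\nabla\Lambda(x)\cdot(y^v-x)$. We have $B(x+s^v)=B(y^v)+\ln\lambda$. Also $\nabla B(x)=\nabla\Lambda(x)$ on $V$, by equality in \eqref{stat}. As $y^v$ vanishes on $N[v]$,
\[
\Phi_{H-N[v]}-\Phi_H\ge F_\lambda(y^v)-F_\lambda(x)\ge-\ln\lambda-\rho(s^v)-\tau_v+\partial_v\Lambda+\varepsilon|N(v)\cap V|.
\]
Now use $\lambda e^r\ge x_v(1+r+\ln(\lambda/x_v))$ and $\sum_vx_v|N(v)\cap V|=\sum_{u\in V}d(u)$. With \eqref{support}, this reduces \eqref{ode} to
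\begin{equation}\label{goal}
\sum_vx_v\big(\rho(s^v)+\ln x_v\big)+\sum_vx_v\tau_v+\frac\delta4|x|\le(\lambda\partial_\lambda+x\cdot\nabla)\Lambda.
\end{equation}

We first bound $\sum_vx_v\tau_v$. For $g\ge-1$ we have $(1+g)^{1+\nu}\le1+(1+\nu)g+\nu g^2$. By \eqref{column} and Lemma~\ref{max}(c), $\Pi$ therefore contributes at most $\nu(\lambda\omega+2L+1)\Pi$. For a set $S$ of at most $R$ vertices, Taylor's theorem and $0\le1+g^v_u\le1+2/D$ give
\[
\prod_{u\in S}(1+g^v_u)-1-\sum_{u\in S}g^v_u\le2\sum_{\{u,z\}\subseteq S}|g^v_ug^v_z|.
\]
By \eqref{column} and Cauchy--Schwarz, $\sum_vx_v|g^v_ug^v_z|\le a(u,z)+3/D$. So $m\Omega$ contributes at most $2m\sum_p\Omega_p(a(p)+3/D)$. The pairs that are not heavy give at most $4R^2m\Omega/D\le m\Omega/L$. By Lemma~\ref{max}(a) and \eqref{heavy}, the heavy pairs give at most $64D^{-4}\sigma^2c_4\le\eta c_4/4$. Thus
\begin{equation}\label{growth}
\sum_vx_v\tau_v\le\nu(\lambda\omega+2L+1)\Pi+m\Omega/L+\eta c_4/4.
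\end{equation}

Next we bound the right side of \eqref{goal}. If $\lambda<\theta$, then $m=1-o(1)$ and $\sigma$ are constant, and every term of $\Omega$ has degree at least $2$. If $\lambda>\theta$, then $\Omega$ depends only on $x/\lambda$, and $\lambda m'\ge m/L-2\cdot1_{\lambda>1/2}$. In either case
\[
(\lambda\partial_\lambda+x\cdot\nabla)\Lambda\ge\delta|x|+\big(1+\nu(\lambda\omega+2L+1)\big)\Pi+\frac{m\Omega}L+\Omega\,1_{\lambda<\theta}-2\Omega\,1_{\lambda>1/2}.
\]
Together with \eqref{stepbound}, \eqref{growth} and Lemma~\ref{ramp}, this proves \eqref{goal}.
\end{proof}

It remains to evaluate the potential at $\lambda=1$.

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
At $\lambda=1$ we have $m=0$, $\varepsilon=e^{-L}/t$ and $\kappa=te^{-2L^3}$. Give every vertex of $G$ the weight $p=W/t=e^{-W}$. Then
\[
h(p)\ge p(W+1)-p^2,\qquad I(p,p)\le p^2+3p^3,\qquad(\kappa p)^\nu=W^\nu e^{-2L}\le e^{-L}.
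\]
Since $G$ has at most $nt/2$ edges, Theorem~\ref{induction} gives
\begin{align*}
\frac{\ln i(G)}n&\ge h(p)-\frac t2I(p,p)-\delta p-e^{-L}p-\frac{e^{-L}}t\\
&\ge\frac1{2t}\Big(W^2+2W-O\big(W^3/t+We^{-L/2}\big)\Big).
\end{align*}
As $L\ge(\ln t)^{1/130}$, the error term is at most $e^{-(\ln t)^{1/140}}$ for large $t$.
\end{proof}

\end{document}
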